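\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\rk{rk}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{On the blow-up problem for algebraic sprays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\to X$ be a blow-up of smooth varieties or, more generally, a dominant morphism with retract rational generic fiber. We show, over any field, that if $X$ has dominating sprays defined near the zero section, then so does $Y$. This solves the blow-up problem for Gromov ellipticity in real algebraic geometry: every nonsingular blow-up of a malleable variety is malleable.

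Over an algebraically closed field of characteristic zero, we prove that ellipticity ascends along such morphisms of complete varieties under an additional hypothesis on $X$. The hypothesis holds on a dense open subset of every complete elliptic variety. It holds everywhere on smooth cubic hypersurfaces and on elliptic quartic double spaces. All these results are derived from a theorem on lifting points over local rings.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X$ be a smooth algebraic variety. A \emph{spray} on $X$ is a vector bundle $E$ over $X$ with a morphism $s\colon E\to X$ that is the identity on the zero section. The spray is \emph{dominating} if each restriction $E_x\to X$ has surjective differential at the origin. The variety is \emph{elliptic} if it has a dominating spray. Gromov, who introduced these notions, asked whether ellipticity is birationally invariant~\cite[3.5.E$'''$]{Gromov}. One half of this question is the \emph{blow-up problem: is the blow-up of an elliptic variety along a smooth center elliptic?} See~\cite[Sect.~4.2]{Zaidenberg} for a survey.

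The known positive answers need more than ellipticity. L\'arusson and Truong~\cite{LT} treated varieties covered by affine spaces. Kaliman, Kutzschebauch, and Truong~\cite{KKT} treated locally stably flexible varieties, and Arzhantsev, Kaliman, and Zaidenberg~\cite{AKZ} treated complete uniformly rational ones. Banecki~\cite{Banecki} proved that all smooth projective retract rational varieties are elliptic, and Kaliman~\cite{Kaliman} extended this to complete varieties. On the other hand, elliptic varieties include smooth cubic hypersurfaces~\cite{KZcubic} and very general quartic double solids~\cite{DKZ}, and the latter are not even stably rational. The holomorphic version of the blow-up problem has a negative answer; see~\cite{OkaLocus}.

In real algebraic geometry, where regular maps need only be defined at real points, varieties with a dominating spray are called \emph{malleable}. Bochnak and Kucharz~\cite{BK} introduced them in order to approximate smooth maps by regular ones.

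In this article we solve the blow-up problem for malleable varieties. We also solve it over every field for sprays that are defined near the zero section. For global sprays over algebraically closed fields our solution is partial: it needs completeness and one further hypothesis, which we verify for the hypersurfaces and double solids above. In each case, blow-ups may be replaced by arbitrary fibrations with retract rational generic fiber.

\subsection{Notations and conventions}
A \emph{variety} over a field $k$ is an integral separated $k$-scheme of finite type. Products are taken over $k$. Points are schematic points, except in Sections~\ref{sect:complete} and~\ref{sect:ProofComplete}, where they are closed points. A variety is \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space.

The term \emph{real algebraic variety} means an affine real algebraic variety in the sense of~\cite{BCR}; this includes the real loci of quasi-projective varieties. Regular maps between them are also understood as in~\cite{BCR}.

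\subsection{Spray germs and malleable varieties}

\begin{definition}
Let $X$ be a smooth variety and let $x\in X$. A \emph{dominating spray germ at $x$} is a morphism $s\colon\Omega\to X$, where $\Omega$ is an open neighborhood of $(x,0)$ in $X\times\A^N$, such that $s(u,0)=u$ and the derivative along $\A^N$ at the zero section,
\[
    \partial s\colon\cO_{X,x}^N\to T_X\otimes\cO_{X,x},
\]
is surjective.
\end{definition}

\begin{theorem}\label{th:germs}
Let $f\colon Y\to X$ be a dominant morphism of smooth varieties over a field $k$, and assume that its generic fiber is retract rational over $k(X)$. Let $y\in Y$. If $X$ has a dominating spray germ at $f(y)$, then $Y$ has a dominating spray germ at $y$.
\end{theorem}

The morphism $f$ need not be proper or flat. In particular, the theorem applies to every birational morphism. It gives the following solution of the real blow-up problem.

\begin{theorem}\label{th:real}
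Let $f\colon Y\to X$ be a regular map of irreducible nonsingular real algebraic varieties with Zariski dense image. Assume that $\R(Y)$ is the function field of a retract rational variety over $\R(X)$. If $X$ is malleable, then $Y$ is malleable. In particular, the blow-up of a malleable variety along a nonsingular center is malleable.
\end{theorem}

Theorems~\ref{th:germs} and~\ref{th:real} are proved in Section~\ref{sect:applications}.

\begin{remark}
The approximation theorem~\cite[Thm.~4.2]{BK} now applies to every $Y$ as in Theorem~\ref{th:real}. Thus a smooth map from a compact nonsingular real algebraic variety to $Y$ can be approximated by regular maps as soon as it is homotopic to one.
\end{remark}

\subsection{Complete varieties}\label{sect:complete}
In this subsection $k$ is algebraically closed of characteristic zero. To turn a germ into a global spray, one has to control it at infinity. We do so by means of the following condition.

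\begin{definition}
Let $X$ be a smooth complete variety and let $x\in X$. A \emph{complete family at $x$} is a morphism $c\colon U\times\P^1\to X$ with $c(u,0)=u$, where $U$ is a Zariski neighborhood of $x$. Its \emph{central curve} is $c(x,\cdot)\colon\P^1\to X$. Its \emph{velocity} is the derivative of the central curve at $0$. We say that $X$ is \emph{free at $x$} if every dense open subset of $X$ meets the central curve of some complete family at $x$.
\end{definition}

\begin{theorem}\label{th:complete}
Let $X$ be a smooth complete elliptic variety.

{\rm(i)} There is a dense open subset of $X$ at all points of which $X$ is free.

{\rm(ii)} Let $f\colon Y\to X$ be a dominant morphism with retract rational generic fiber, where $Y$ is smooth and complete. Let $y\in Y$, and assume that $X$ is free at $f(y)$. Then $Y$ is free at $y$, and every vector of $T_yY$ is the velocity of a complete family at $y$.

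{\rm(iii)} If $X$ is free at every point, then each $Y$ as in {\rm(ii)} is elliptic and free at every point.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $X$ be a smooth cubic hypersurface of dimension at least two, or an elliptic double cover of $\P^n$, $n\ge2$, branched along a smooth quartic. Then every smooth complete variety that has a dominant morphism to $X$ with retract rational generic fiber is elliptic. In particular, all iterated blow-ups of $X$ along smooth centers are elliptic.
\end{corollary}

Both statements are proved in Section~\ref{sect:ProofComplete}.

\subsection{A lifting theorem}
Our proofs use only the following property of $f$.

\begin{definition}\label{def:retraction}
A morphism of varieties $f\colon Y\to X$ \emph{admits a rational retraction} if there are rational maps
\[
    p\colon Y\dashrightarrow\A^n,\qquad\Phi\colon X\times\A^n\dashrightarrow Y
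\]
such that $\Phi$ is defined at the image of the generic point of $Y$ under $(f,p)$, and $\Phi\circ(f,p)=\Id_Y$.
\end{definition}

A dominant morphism with retract rational generic fiber admits a rational retraction. Indeed, it suffices to spread out the two morphisms that exhibit the retract rationality.

\begin{theorem}\label{th:lifting}
Let $f\colon Y\to X$ be a morphism of smooth varieties over a field $k$ that admits a rational retraction. Let $A$ be a Noetherian local $k$-algebra, let $J\subsetneq A$ be an ideal, and let $a\in Y(A/J)$. Denote by $y\in Y$ the image of the closed point, and assume that $X$ has a dominating spray germ at $f(y)$. If $f(a)$ lifts to $X(A)$, then $a$ lifts to $Y(A)$.
\end{theorem}

This is proved in Section~\ref{sect:ProofLifting}. It implies that the retraction can be made regular at a prescribed point.

\begin{corollary}\label{cor:retraction}
Let $f\colon Y\to X$ be a morphism of smooth varieties that admits a rational retraction. Let $y\in Y$, and assume that $X$ has a dominating spray germ at $f(y)$. Then $p$ and $\Phi$ in Definition~\ref{def:retraction} can be chosen regular at $y$ and at $(f,p)(y)$, respectively.
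\end{corollary}

\begin{proof}
Let $p$ be a closed embedding of an affine neighborhood of $y$ into $\A^n$. Then $(f,p)$ is a closed embedding of this neighborhood into $X\times\A^n$. Hence $\cO_{Y,y}=A/J$, where $A$ is the local ring of $X\times\A^n$ at $(f,p)(y)$. Let $a\in Y(A/J)$ be the tautological point. The projection to $X$ is a lift of $f(a)$. By Theorem~\ref{th:lifting}, $a$ has a lift, and this lift is the required $\Phi$.
\end{proof}

\begin{remark}
The link between retract rationality and lifting over local rings goes back to Saltman~\cite{Saltman}. The closest earlier work is Banecki's~\cite{Banecki}, whose main theorem is Corollary~\ref{cor:retraction} for $X=\Spec k$ with $k$ infinite. We use two of his ideas. One is to make the data algebraic modulo a denominator by a suitable choice of \'etale coordinates. The other is the estimate of denominators in Section~\ref{sect:end}.

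The change of coordinate in Section~\ref{sect:descent} is a local form of the descent from a relative curve to the affine line. This technique is standard in the theory of torsors; see~\cite{Lindel,CTO} and~\cite[Sect.~2]{Fedorov}. We apply it to an auxiliary variable over $A$. This leaves the given lift of $f(a)$ unchanged, which is what allows us to use the spray of $X$.
\end{remark}

\subsection{Variants and open cases}
In Theorem~\ref{th:germs} and Theorem~\ref{th:complete}(ii), it is enough that $f$ be defined near $y$ and admit a rational retraction. The proofs are the same.

We do not know whether a complete elliptic variety is free at every point. Thus we do not settle the blow-up problem for all complex elliptic varieties. The difficulty is that the indeterminacy locus of a rational map $Y\times\A^1\dashrightarrow Y$ may miss $y\times\A^1$ and still meet $U\times\A^1$ for every neighborhood $U$ of $y$. We prove nothing about blow-downs.

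\section{Proof of Theorem~\ref{th:lifting}}\label{sect:ProofLifting}

Let $\fm$ be the maximal ideal of $A$ and let $\kappa$ be its residue field. Put $x:=f(y)$, and fix a lift $b\in X(A)$ of $f(a)$. Set
\[
    O:=A[t]_{(\fm,t)}.
\]
We first lift $a$ over an \'etale extension $O'$ of $O$. We then choose a second homomorphism $O\to O'$ for which this lift can be approximated by a point of $Y(O)$. Finally, we set $t=0$.

\subsection{Choice of coordinates}\label{sect:coordinates}
We may replace $X$ and $Y$ by affine neighborhoods of $x$ and $y$. We may also assume that there is an \'etale morphism $\varepsilon\colon Y\to\A^d$. Let $g_1,\dots,g_r$ generate the $k$-algebra $k[Y]$.

Let $p$ and $\Phi$ be as in Definition~\ref{def:retraction}. Write $p=(p_1/p_0,\dots,p_n/p_0)$ with $p_i\in k[Y]$. Replace $p$ by $(p_0,\dots,p_n)$, and precompose $\Phi$ with the rational map $(z_0,\dots,z_n)\mapsto(z_1/z_0,\dots,z_n/z_0)$. After renaming $n$, we may thus assume that $p\colon Y\to\A^n$ is a morphism.

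The functions $\Phi^*g_i$ are regular at the image of the generic point of $Y$. So we can write $\Phi^*g_i=P_i/Q$ with $P_i,Q\in k[X\times\A^n]$ and
\begin{equation}\label{eq:h}
    h:=Q(f,p)\ne0,\qquad P_i(f,p)=hg_i\quad\text{in }k[Y].
\end{equation}
The assignment $g_i\mapsto P_i/Q$ defines a homomorphism
\begin{equation}\label{eq:hom}
    k[Y]\to k[X\times\A^n][1/Q].
\end{equation}

Let $s\colon\Omega\to X$ be a dominating spray germ at $x$. After restricting it to a coordinate subspace of $\A^N$, we may assume that $\partial s$ is an isomorphism. After shrinking $\Omega$, we may then assume that the morphism
\begin{equation}\label{eq:etale}
    \Omega\to X\times X,\qquad(u,v)\mapsto(u,s(u,v)),
\end{equation}
is \'etale.

\subsection{A relative curve}

\begin{proposition}\label{pr:curve}
There are a local $O$-algebra $O'$, which is the local ring of an \'etale $O$-scheme at a point over the closed point, a point $\gamma\in Y(O')$, and a vector $w\in(O')^N$ with the following properties, where $\fa:=(J,t)O'$.

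{\rm(i)} The map $A/J\to O'/\fa$ is an isomorphism, and $\gamma\equiv a$, $w\equiv0$ modulo $\fa$.

{\rm(ii)} We have $s(b,w)=f(\gamma)$.

{\rm(iii)} The element $q:=h(\gamma)$ does not belong to $\fm O'$.
\end{proposition}

\begin{proof}
Let $\bar a\in Y(\kappa)$ be the reduction of $a$. The functions $u_i:=\varepsilon_i-\varepsilon_i(\bar a)$ identify the completed local ring of $Y_\kappa$ at $\bar a$ with $\kappa[\![u_1,\dots,u_d]\!]$. This ring is flat over the domain $k[Y]$, so $h$ gives a non-zero power series $\hat h$.

There are positive integers $m_i$ such that
\begin{equation}\label{eq:nonzero}
    \hat h(t^{m_1},\dots,t^{m_d})\ne0.
\end{equation}
Indeed, let $u^\alpha$ be the lexicographically smallest monomial occurring in $\hat h$. Choose the $m_i$ by descending induction so that $m_i>\sum_{l>i}\alpha_lm_l$. Then every other monomial of $\hat h$ has strictly larger weight than $u^\alpha$.

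Choose a lift $(c_1,\dots,c_d)\in A^d$ of $\varepsilon(a)$. Let $C$ be the $A$-scheme of triples $(t,\gamma,w)\in\A^1\times Y\times\A^N$ such that
\[
    \varepsilon_i(\gamma)=c_i+t^{m_i}\ \ (1\le i\le d),\qquad(b,w)\in\Omega,\qquad s(b,w)=f(\gamma).
\]
The projection $C\to\A^1_A$ is the composition of a base change of~\eqref{eq:etale} and a base change of $\varepsilon$. Hence it is \'etale.

The triple $(0,a,0)$ is a section of this projection over the closed subscheme defined by $(J,t)$. Let $O'$ be the local ring of $C$ at the closed point of this section. Let $\gamma$ and $w$ be the tautological points. A section of an \'etale morphism is an open embedding, which gives (i). Property (ii) is one of the equations of $C$. Finally, the completion of $O'/\fm O'$ is $\kappa[\![t]\!]$, and the image of $q$ in it is the series~\eqref{eq:nonzero}. This gives (iii).
\end{proof}

The ring $O'$ is Noetherian and flat over $A$. Its quotient $O'/\fm O'$ is a discrete valuation ring with uniformizer $t$ and residue field $\kappa$. By (iii) and~\cite[Thm.~22.5]{Matsumura}, $q$ is not a zero divisor in $O'$.

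\subsection{Descent to the affine line}\label{sect:descent}
The structure map $O\to O'/q\fa$ need not be surjective. We correct this by changing the coordinate $t$.

\begin{proposition}\label{pr:descent}
There is a faithfully flat local homomorphism of $A$-algebras $j\colon O\to O'$ such that $j(t)\in\fa$ and the induced map $O\to O'/q\fa$ is surjective.
\end{proposition}

\begin{proof}
Put $B:=O'/tq\fa$. We will make $O\to B$ surjective, which suffices.

The ring $B$ is a localization of an $A$-algebra of finite type. By Proposition~\ref{pr:curve}(iii), $B/\fm B$ is finite-dimensional over $\kappa$. By Zariski's Main Theorem, there are a finite $A$-algebra $\overline B$ and a maximal ideal $\fn\subset\overline B$ such that $B=\overline B_\fn$. Let $\fn_1,\dots,\fn_l$ be the other maximal ideals of $\overline B$.

The homomorphism of $A$-algebras
\[
    \overline B\to B\to O'/\fa=A/J
\]
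is surjective. Let $\fb$ be its kernel. Since $A/J$ is local, $\fn$ is the only maximal ideal containing $\fb$. Moreover, $\fb B=\fa B$. In particular, some $\beta\in\fb$ maps to a unit multiple of $t$ in $B$. By the Chinese Remainder Theorem, there is $\bar\tau\in\overline B$ such that
\[
    \bar\tau\equiv\beta\pmod{\fb^2},\qquad\bar\tau\equiv1\pmod{\fn_i}\quad(1\le i\le l).
\]
Let $\tau\in O'$ be a lift of the image of $\bar\tau$ in $B$. Then $\tau\in\fa$. Both $\fa^2$ and $tq\fa$ are contained in $(\fm,t^2)O'$, so $\tau$ is a uniformizer of $O'/\fm O'$.

Define $j$ by $j(t)=\tau$. This is a local homomorphism. Modulo $\fm$ it is an extension of discrete valuation rings, hence flat. Since $O'$ is flat over $A$, the fiberwise flatness criterion shows that $j$ is flat. Being local, it is faithfully flat.

View $\overline B$ as an $A[t]$-algebra by means of $t\mapsto\bar\tau$, and put $B':=\overline B\otimes_{A[t]}O$. This is a finite $O$-algebra with closed fiber $\overline B/(\fm,\bar\tau)$. The only maximal ideal of $\overline B$ containing $\bar\tau$ is $\fn$. Therefore
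\[
    \overline B/(\fm,\bar\tau)=B/(\fm,\tau)=\kappa.
\]
By Nakayama's Lemma, $O\to B'$ is surjective. In particular, $B'$ is local. It is a localization of $\overline B$, and its maximal ideal lies over $\fn$. Hence $B'=\overline B_\fn=B$.
\end{proof}

\subsection{End of the proof}\label{sect:end}
By Proposition~\ref{pr:descent}, there are $w_1\in O^N$ and $z_1\in O^n$ such that
\[
    j(w_1)\equiv w,\qquad j(z_1)\equiv p(\gamma)\pmod{q\fa}.
\]
The coordinates of $w_1$ lie in the maximal ideal of $O$. So $(b,w_1)\in\Omega(O)$, and we can put $b_1:=s(b,w_1)\in X(O)$. Since $j$ is a homomorphism of $A$-algebras, it fixes $b$. By Proposition~\ref{pr:curve}(ii),
\[
    j(b_1)=s(b,j(w_1))\equiv s(b,w)=f(\gamma)\pmod{q\fa}.
\]

Put $q_1:=Q(b_1,z_1)\in O$. The congruences above and~\eqref{eq:h} give elements $\delta,\delta_i\in\fa$ such that
\begin{equation}\label{eq:estimate}
    j(q_1)=q(1+\delta),\qquad j\bigl(P_i(b_1,z_1)\bigr)=q\bigl(g_i(\gamma)+\delta_i\bigr).
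\end{equation}
Since $1+\delta$ is a unit, $j(q_1)$ is not a zero divisor, and it divides $j(P_i(b_1,z_1))$. By faithful flatness, $q_1$ is not a zero divisor in $O$, and
\[
    \eta_i:=P_i(b_1,z_1)/q_1\in O.
\]

By~\eqref{eq:hom}, the elements $\eta_i$ satisfy all relations among the $g_i$ in $O[1/q_1]$. Hence they satisfy them in $O$, and they define a point $\eta\in Y(O)$. Cancelling $q$ in~\eqref{eq:estimate}, we get
\[
    j(\eta_i)=\frac{g_i(\gamma)+\delta_i}{1+\delta}\equiv g_i(\gamma)\equiv g_i(a)\pmod\fa.
\]
Since $j(t)\in\fa$, the composition $O\xrightarrow{j}O'\to O'/\fa=A/J$ is evaluation at $t=0$ followed by reduction modulo $J$. Thus $\eta|_{t=0}\in Y(A)$ is a lift of $a$.
\qed

\section{Applications to spray germs}\label{sect:applications}

\subsection{Proof of Theorem~\ref{th:germs}}
Let $\xi_1,\dots,\xi_d$ be a basis of the module of $k$-derivations of $\cO_{Y,y}$. Let $A$ be the local ring of $Y\times\A^d$ at $(y,0)$. Let $v_1,\dots,v_d$ be the coordinates on $\A^d$, and put $J:=(v_1,\dots,v_d)^2$. The homomorphism
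\[
    \cO_{Y,y}\to A/J,\qquad g\mapsto g+\sum_i\xi_i(g)v_i,
\]
defines a point $a\in Y(A/J)$.

Let $s$ be a dominating spray germ at $f(y)$. Since $\partial s$ is surjective, there are vectors $e_i\in\cO_{Y,y}^N$ such that $(f^*\partial s)(e_i)=df(\xi_i)$. Then $s\bigl(f,\sum_ie_iv_i\bigr)\in X(A)$ is a lift of $f(a)$.

By Theorem~\ref{th:lifting}, $a$ lifts to $Y(A)$. The lift extends to a morphism from a neighborhood of $(y,0)$ to $Y$. This morphism is the identity on the zero section, and its derivatives along $\A^d$ there are $\xi_1,\dots,\xi_d$. So it is a dominating spray germ at $y$.
\qed

\subsection{Proof of Theorem~\ref{th:real}}
An irreducible nonsingular real algebraic variety $Y$ is the real locus of a smooth affine $\R$-variety $\mathbf Y$ in which the real points are Zariski dense. The following lemma is the real form of Gromov's localization argument~\cite[3.5.B]{Gromov}; compare~\cite[Sect.~2]{BK}.

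\begin{lemma}\label{lm:real}
The variety $Y$ is malleable if and only if $\mathbf Y$ has a dominating spray germ at every real point.
\end{lemma}

\begin{proof}
A dominating spray gives such germs after a local trivialization of its vector bundle.

Conversely, let $s$ be a dominating spray germ at a real point $y$. Embed $\mathbf Y$ as a closed subvariety of $\A^r$. We can write
\[
    s(u,v)=u+P(u,v)/Q(u,v).
\]
Here $Q$ and the $r$ components of $P$ belong to $\R[\mathbf Y][v]$, we have $P(u,0)=0$, and $g(u):=Q(u,0)$ does not vanish at $y$. Then
\[
    P(u,g(u)v)=g(u)P'(u,v),\qquad Q(u,g(u)v)=g(u)\bigl(1+R(u,v)\bigr),
\]
where $P'$ and $R$ are polynomial and vanish for $v=0$. Hence
\[
    s'(u,v):=s(u,g(u)v)=u+\frac{P'(u,v)}{1+R(u,v)}
\]
is a morphism from $\{1+R\ne0\}$ to $\mathbf Y$. It is the identity on the whole zero section.

Write $R=\sum_{\alpha\ne0}c_\alpha(u)v^\alpha$ as a finite sum, and put
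\[
    \lambda(u):=\Bigl(1+\sum_\alpha\bigl(1+c_\alpha(u)^2\bigr)\Bigr)^{-1},\qquad v':=\frac{\lambda(u)\,v}{1+\|v\|^2}.
\]
For real $(u,v)$, each coordinate of $v'$ has absolute value at most $\lambda(u)\le1$. Therefore
\[
    |R(u,v')|\le\lambda(u)\sum_\alpha|c_\alpha(u)|<1.
\]
So $s_y(u,v):=s'(u,v')$ is a regular map $Y\times\R^N\to Y$. It is a spray, and it is dominating at all points of a Zariski neighborhood of $y$.

Finitely many of these neighborhoods cover $Y$. Let $s_1,\dots,s_l$ be the corresponding sprays. Their composition
\[
    (u,v_1,\dots,v_l)\mapsto s_l\bigl(\dots s_2(s_1(u,v_1),v_2)\dots,v_l\bigr)
\]
is a spray. Its derivative at the zero section is the sum of the derivatives of the $s_i$, so it is dominating.
\end{proof}

Now let $f\colon Y\to X$ be as in Theorem~\ref{th:real}. After replacing $\mathbf Y$ by an affine open subset containing all its real points, we may assume that $f$ comes from a dominant morphism $\mathbf Y\to\mathbf X$. The generic fiber of this morphism is retract rational, since retract rationality depends only on the function field. It remains to apply Lemma~\ref{lm:real} to $X$, then Theorem~\ref{th:germs} at each real point of $\mathbf Y$, and then Lemma~\ref{lm:real} to $Y$.
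\qed

\section{Proof of Theorem~\ref{th:complete}}\label{sect:ProofComplete}

In this section $k$ is algebraically closed of characteristic zero, $X$ is smooth and complete, and $s\colon E\to X$ is a dominating spray. In particular, each restriction $E_x\to X$ is a dominant morphism. For a vector bundle $F$, we denote by $\P(F)$ the bundle of lines in $F$. Recall that a rational map from a smooth variety to a complete variety is defined outside a closed subset of codimension at least two.

\subsection{Complete families on a local retract}

\begin{proposition}\label{pr:families}
Let $Y$ be a smooth complete variety and let $y\in Y$. Assume that there are rational maps
\[
    (f,p)\colon Y\dashrightarrow X\times\A^n,\qquad\Phi\colon X\times\A^n\dashrightarrow Y,
\]
regular at $y$ and at $(f,p)(y)$ respectively, such that $\Phi\circ(f,p)=\Id_Y$. Assume that $X$ is free at $x:=f(y)$. Let $V\subset Y$ be a dense open subset and let $\xi\in T_yY$. Then there is a complete family at $y$ with velocity $\xi$ whose central curve meets $V$.
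\end{proposition}

\begin{proof}
Adding a coordinate, we may assume that $n\ge1$. Put $F:=E\oplus\cO_X^n\oplus\cO_X$. The fibers of $\P(F)\to X$ have dimension $r:=\rk E+n\ge1$. The open subset of $\P(F)$ where the last coordinate is non-zero is $E\times\A^n$. Consider the rational map
\[
    \Psi:=\Phi\circ(s\times\Id)\colon\P(F)\dashrightarrow Y,
\]
and let $Z$ be its indeterminacy locus.

\emph{Step 1. Choice of a family in $X$.}
Since $Z$ has codimension at least two, there is a dense open subset $X_1\subset X$ over which the fibers of $Z$ have dimension at most $r-2$. For every $u\in X$, the morphism $E_u\times\A^n\to X\times\A^n$ is dominant. The map $\Phi$ is dominant as well. Hence no fiber of $\P(F)$ is contained in $Z$, and every fiber meets $\Psi^{-1}(V)$.

Choose a complete family at $x$ whose central curve meets $X_1$. Put $A:=\cO_{Y,y}$. Pulling the family back along $f$, we get a morphism $c\colon\P^1_A\to X$ whose restriction to $t=0$ is $f$. Put $\cF:=c^*F$, and let $\cF_0$ be its restriction to the closed fiber $\P^1_k$.

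Let $Z_0\subset\P(\cF_0)$ be the preimage of $Z$. Its fibers over $\P^1_k$ have dimension at most $r-1$, and all but finitely many of them have dimension at most $r-2$. So $Z_0$ has codimension at least two.

\emph{Step 2. A section over the closed fiber.}
Consider the $1$-jets at $t=0$ of sections of $\cF_0$ of the form $(e(t),z(t),1)$, where $e(0)=0$ and $z(0)=p(y)$. The map $\Psi$ is regular at $(0_x,p(y))$ and sends this point to $y$. So each such jet determines a vector of $T_yY$.

This vector depends affinely on the jet, with linear part
\[
    E_x\oplus k^n\xrightarrow{ds\oplus\Id}T_xX\oplus k^n\xrightarrow{d\Phi}T_yY.
\]
The first arrow is surjective because $s$ is dominating. The second is surjective because $\Phi\circ(f,p)=\Id_Y$. Fix a jet that gives the vector $\xi$.

Choose $m$ such that $\cF_0(m-2)$ is globally generated. Then
\[
    H^1(\cF_0(m-2))=H^1(\cF_0(m-1))=0.
\]
Trivialize $\cO(m)$ over $\A^1$. The sections of $\cF_0(m)$ with the chosen $1$-jet form a non-empty affine space $S$. For each $t\ne0$, evaluation at $t$ is a surjective affine map from $S$ to the fiber of $\cF_0(m)$.

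The union of the zero section and the cone over $Z_0$ has codimension at least two in the total space of $\cF_0(m)$. Hence the pairs $(\sigma,t)\in S\times(\P^1-0)$ for which $\sigma(t)$ lies in this union form a set of dimension less than $\dim S$. So a general $\sigma_0\in S$ avoids the union for all $t\ne0$. It also avoids it at $t=0$, by the choice of the jet.

Thus $\sigma_0$ defines a section of $\P(\cF_0)$ disjoint from $Z_0$. Evaluating at $t=1$, we see that for general $\sigma_0$ this section also meets the preimage of $\Psi^{-1}(V)$.

\emph{Step 3. Lifting the section.}
By cohomology and base change, $H^1(\P^1_A,\cF(m-1))=0$, and the restriction map
\[
    H^0(\P^1_A,\cF(m-1))\to H^0(\P^1_k,\cF_0(m-1))
\]
is surjective. By the first fact, $\cF(m)$ has a section with value $(0,p,1)$ along $t=0$. By the second, we can correct it by a section vanishing along $t=0$ so that it restricts to $\sigma_0$. Call the result $\sigma$.

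The locus where $\sigma$ vanishes or lies over $Z$ is closed in $\P^1_A$, and it misses the closed fiber. Since $\P^1_A$ is proper over the local ring $A$, this locus is empty. So $\sigma$ defines a morphism $\P^1_A\to\P(F)-Z$.

Composing with $\Psi$, we get a morphism $\P^1_A\to Y$. Its restriction to $t=0$ is $\Phi\circ(f,p)$, which is the tautological point. It spreads out to a complete family at $y$. By Step~2, this family has velocity $\xi$, and its central curve meets $V$.
\end{proof}

\subsection{Derivation of Theorem~\ref{th:complete}}
(i) We may assume that $\dim X>0$. View $s$ as a rational map $\P(E\oplus\cO_X)\dashrightarrow X$. Its indeterminacy locus has codimension at least two and lies in the divisor $\P(E)$ at infinity. So there is a dense open subset $X_0\subset X$ such that this locus does not contain $\P(E_x)$ for any $x\in X_0$.

Let $x\in X_0$, and let $V\subset X$ be dense and open. For a general $e\in E_x$, we have $s(e)\in V$, and the closure of the line $ke$ misses the indeterminacy locus. Extend $e$ to a non-vanishing section of $E$ near $x$. Since $\P^1$ is proper, the map $(u,t)\mapsto s(te(u))$ extends to a morphism $U\times\P^1\to X$ for some neighborhood $U$ of $x$. This is a complete family whose central curve meets $V$.

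(ii) Trivializing $E$ near $f(y)$, we get a dominating spray germ at $f(y)$. Now apply Corollary~\ref{cor:retraction} and Proposition~\ref{pr:families}.

(iii) We use two known results, both recalled in~\cite[Sect.~1]{Zaidenberg}. The first is Gromov's localization lemma~\cite[3.5.B]{Gromov}. It says that a morphism $U\times\A^1\to Y$ that is the identity on $U\times0$, where $U$ is the complement of a divisor in $Y$, extends to a spray on a line bundle over $Y$. The second is~\cite[Thm.~1.1]{KZ}. It says that a smooth variety is elliptic if it has finitely many sprays whose derivatives along the fibers together span every tangent space.

By (ii), $Y$ is free at every point, and each $y\in Y$ has complete families whose velocities span $T_yY$. Restrict them to $U\times\A^1$, where $U$ is a small affine neighborhood of $y$. The complement of $U$ is a divisor, so they extend to sprays on $Y$. The derivatives of these sprays span the tangent spaces near $y$. By quasi-compactness, finitely many such sprays suffice for all of $Y$. Hence $Y$ is elliptic.
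\qed

\subsection{Proof of Corollary~\ref{cor:examples}}
Smooth cubic hypersurfaces of dimension at least two are elliptic by~\cite[Thm.~1.1]{KZcubic}. So $X$ is elliptic in both cases. By Theorem~\ref{th:complete}(iii), it is enough to show that $X$ is free at each point $x$.

Let $X_0$ be the open subset of Theorem~\ref{th:complete}(i). It suffices to find a birational involution $\iota$ of $X$ that is regular at $x$ and at $\iota(x)$, with $\iota(x)\in X_0$. Indeed, Proposition~\ref{pr:families} then applies with $Y=X$, $n=0$, and $f=\Phi=\iota$. We use two classical involutions.

\emph{Case 1. $X$ is a cubic.} A general line through $x$ meets $X$ in three distinct points $x$, $o$, $x_1$, with $x_1\in X_0$. Let $\iota$ send $u$ to the third point of intersection of $X$ with the line through $o$ and $u$. This map is regular at every $u\ne o$ for which the line is not contained in $X$. In particular, it is regular at $x$ and $x_1$, and it exchanges them.

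\emph{Case 2. $\pi\colon X\to\P^n$ is a double cover branched along a smooth quartic.} A general line through $\pi(x)$ is transversal to the quartic. Its preimage $C$ is a smooth curve of genus one that meets $X_0$. For $o\in C$, let $x_1\in C$ be defined by the linear equivalence $x+x_1\sim2o$.

We claim that for all but finitely many $o$ we have
\[
    x_1\in X_0,\qquad\pi(x)\ne\pi(o),\qquad\pi(x_1)\ne\pi(o).
\]
The first two conditions are clear, as $o\mapsto x_1$ is a finite morphism. The third fails only if $o=x$ or $3o\sim x+H$, where $H$ is a fiber of $\pi|_C$. This proves the claim.

Fix such an $o$. For a general $u\in X$, let $C_u$ be the preimage of the line through $\pi(o)$ and $\pi(u)$. Define $\iota(u)\in C_u$ by $u+\iota(u)\sim2o$. This is a birational involution of $X$. It is regular at $u$ whenever $\pi(u)\ne\pi(o)$ and $C_u$ is smooth. So it is regular at $x$ and $x_1$, and it exchanges them.
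\qed

\end{document}
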